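\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\newtheorem{prop}{Proposition}

\begin{document}
\title{Separability, Additivity and Protected Income}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that separability and inequality aversion make a social ordering additive up to a fixed margin, without any continuity, solvability or Archimedean assumption. Let incomes be whole numbers of monetary units in a bounded range. Every anonymous, Paretian, separable ordering of three or more incomes that satisfies the Pigou-Dalton principle agrees with some concave additive social welfare function on every verdict that survives a deduction of $K$ units from each concerned individual. The constant $K$ is universal: it does not depend on the ordering, the size of the population or the number of income levels. For divisible income, we classify the orderings that satisfy these axioms, even without anonymity, up to a null set of comparisons. They are additive between thresholds and give absolute priority across thresholds. The thresholds are exactly the fully protected incomes, and they are the only source of protection against arbitrarily many beneficiaries.
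\end{abstract}

\section{Introduction}

The tradition of welfare measurement founded by Atkinson (1970) and Kolm (1976) ranks income distributions by a sum $\sum_i f(y_i)$, with $f$ increasing and concave. Four ethical principles are offered in support of this formula: the Pareto principle, anonymity, the Pigou-Dalton transfer principle, and separability, which says that unaffected individuals do not influence the verdict.\footnote{See Adler (2012) for an extended defense of these principles.} They do not imply it. The theorems of Debreu (1960) and Gorman (1968) also need a continuum of incomes and a continuous ordering. Their algebraic counterparts need solvability and an Archimedean axiom (Krantz et al.\ 1971, Wakker 1988).

This gap matters for the protection of individuals. Fleurbaey and Zambrano (2024) ask how far one person's income may be lowered for the sake of unlimited gains to others. They show that, for an additive evaluator, this \emph{protected income} reveals the degree of inequality aversion. But an evaluator who cares about protection has good reason to reject continuity, since every additive function allows an arbitrarily deep sacrifice when the beneficiaries are numerous enough. This is one side of the dilemma between aggregation and non-aggregation (Fleurbaey and Tungodden 2010). One would like to know what the ethical principles imply by themselves.

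Two literatures bear on the question. The first deals with finite domains, and its message is negative. Separable orderings need not be additive (Kraft, Pratt and Seidenberg 1959). Additivity is equivalent to an infinite list of cancellation conditions, which cannot be replaced by a finite one (Scott and Suppes 1958, Scott 1964). The second keeps the continuum and weakens continuity. Deschamps and Gevers (1978) obtain utilitarianism and leximin under affine invariance, and Bossert, Cato and Kamaga (2023) study orderings with a threshold of absolute priority. The closest work is Nakada and Sakamoto (2024), who consider anonymous, Paretian and separable orderings. Under convexity, they show that such an ordering either refines an additive function or has a threshold. Under the Pigou-Dalton principle and a mild continuity axiom, they characterize a class of multi-threshold orderings.

In this paper we answer the question on both domains. The main result concerns indivisible money. The four principles imply that there is one concave $f$ such that the evaluator prefers $x$ to $y$ whenever
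\[
\sum_{i\text{ concerned}} f(x_i-K)\ \geq \sum_{i\text{ concerned}} f(y_i),
\]
where $K$ is a universal number of monetary units. One would expect rounding errors to accumulate as income levels and individuals are added, but they do not. All the cancellation conditions therefore hold, up to this margin, as consequences of the four principles. We know of no earlier bound of this kind. The Pigou-Dalton principle is essential: without it, the margin may have to be a fixed fraction of the whole income range.

The second result concerns divisible money. The multi-threshold form identified by Nakada and Sakamoto turns out to follow, outside a null set of comparisons, from Pareto, Pigou-Dalton and separability alone. Continuity, convexity and anonymity are all unnecessary. This determines every schedule of protected income that a separable, inequality-averse evaluator can have.

Section 2 states the axioms. Section 3 treats indivisible income and section 4 divisible income. Section 5 draws the consequences for protection, and section 6 offers final remarks. The two long proofs are in the appendix.

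\section{Setting and main definitions}

There is a fixed number $n\geq3$ of individuals. Incomes lie in a set $X$, which is either $\{0,1,\dots,M\}$ with $M\geq1$, or $(0,\infty)$. A \emph{social ordering} is a complete and transitive relation $\succsim$ on $X^n$, with strict part $\succ$. Individual $i$ is \emph{concerned} by the comparison of $x$ and $y$ if $x_i\neq y_i$. Throughout, ``increasing'' means strictly increasing, and $u\wedge v=\min\{u,v\}$.

\textbf{Pareto:} If $x_i\geq y_i$ for all $i$ and $x\neq y$, then $x\succ y$.

\textbf{Pigou-Dalton:} If $x_i=y_i+h\leq y_j-h=x_j$ with $h>0$, and nobody else is concerned, then $x\succsim y$.

\textbf{Separability:} The ranking of two distributions does not depend on the incomes of the unconcerned individuals.

\textbf{Anonymity:} Every distribution is indifferent to its permutations.

With two individuals, separability would follow from Pareto, which is why we take $n\geq3$. The next definition extends that of Fleurbaey and Zambrano (2024) to arbitrary orderings.

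\textbf{Protected income:} For an income $y$ and $1\leq k\leq n-1$, the income protected against $k$ beneficiaries is
\[
Y_k(y)=\inf\{z\in X\mid (z,v_1,\dots,v_k,y,\dots,y)\succsim(y,\dots,y)\text{ for some }v_1,\dots,v_k\}.
\]

\section{Additivity up to a fixed margin}

Suppose first that incomes are counted in some smallest unit. The following proposition is our main result.

\begin{prop}\label{main}
There is an absolute constant $K$ with the following property. For every $n\geq3$, every $M$, and every social ordering on $\{0,\dots,M\}^n$ satisfying Pareto, Pigou-Dalton, separability and anonymity, there is an increasing concave $f:\mathbb R\to\mathbb R$ such that
\[
\sum_{i\in S}f(x_i-K)\geq\sum_{i\in S}f(y_i)\quad\Longrightarrow\quad x\succ y
\]
whenever $S$ is a nonempty set of individuals outside which $x$ and $y$ coincide.
\end{prop}

\begin{proof}
See Appendix \ref{app:main}.
\end{proof}

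The margin is measured in money, at each individual's own income. A comparison among the rich is thus settled to within $K$ units per person, even if one unit to a poor person outweighs their entire fortunes. The same $f$ serves for all comparisons, from two people to the whole population.

The proposition also applies to divisible incomes in a compact range. Restrict the ordering to a grid of mesh $\varepsilon/(K+2)$, round $x$ down and $y$ up, and shift the argument of $f$ by one grid step. This gives a concave $f$ for which the conclusion holds with margin $\varepsilon$, however small $\varepsilon$ is and however discontinuous the ordering.

The proof starts from a protected-income question: if one of two individuals is moved to an end of an income range, where must the other be placed to keep social welfare about constant? The answers define an approximate addition. Iterating it, in the manner of H\"older (1901) and of Poincar\'e's rotation number, gives a utility for that range whose errors do not accumulate. The utilities of different ranges are then joined, at exchange rates fixed by comparisons that involve all $n$ individuals.

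Exact additivity is not available, and inequality aversion cannot be dropped.

\begin{prop}\label{sharp}
Let $n=3$. (a) For some $M$, there is an ordering that satisfies the four axioms and has no additive representation. (b) There is $\delta>0$ such that, for arbitrarily large $M$, some ordering satisfying Pareto, separability and anonymity violates the conclusion of Proposition \ref{main} for every $K\leq\delta M$ and every increasing $f$.
\end{prop}

\begin{proof}
(a) Choose twelve positive numbers $p_{jl}$, for $j\neq l$ in $\{1,2,3,4\}$, whose only rational linear relations are the combinations of the four equations $\sum_l p_{jl}=\sum_l p_{lj}$. They are distinct. Placing them at sufficiently spread out integers $a_{jl}$, we find an increasing, strictly concave $g$ on some $\{0,\dots,M_0\}$ with $g(a_{jl})=p_{jl}$. Perturb the other values of $g$ so that they enter no rational relation.

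A tie in $\sum_i g(x_i)$ between two triples that are not permutations of each other gives a nonzero integer relation $\sum_{j\neq l}(h_j-h_l)p_{jl}=0$. Its positive coefficients add up to $\sum_{j<l}|h_j-h_l|\leq3$. Hence three of the $h_j$ are equal and the fourth differs from them by one. Up to permutations, the only ties are therefore between $x^j=(a_{jl})_{l\neq j}$ and $y^j=(a_{lj})_{l\neq j}$.

Rank triples by $\sum_i g(x_i)$ and break each of these ties in favor of $x^j$. Since $x^j$ and $y^j$ have no income in common, separability is preserved, and the other axioms clearly hold. But $x^1,\dots,x^4$ together contain the same twelve incomes as $y^1,\dots,y^4$, so no additive function ranks each $x^j$ above $y^j$.

(b) Let $M=B(M_0+1)-1$. Rank distributions by applying the ordering in (a) to the brackets $\lfloor x_i/B\rfloor$, and break ties by total income. The three axioms hold, and $Bx^j\succ By^j+(B-1,B-1,B-1)$ for each $j$. If the conclusion of Proposition \ref{main} held, adding over $j$ would give
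\[
\sum_{j\neq l}f(Ba_{jl}+B-1-K)<\sum_{j\neq l}f(Ba_{jl}),
\]
which forces $K>B-1$.
\end{proof}

\section{Divisible income}

Now let $X=(0,\infty)$. Given a set $\mathcal C$ that is closed in $X$, call its elements \emph{thresholds}, and call the maximal open intervals of $X\setminus\mathcal C$ \emph{tiers}. If $f_T$ is increasing and concave on a tier $T=(a,b)$, we write $f_T(b)$ for its limit at $b$. This limit is finite when $b$ is finite.

\begin{prop}\label{tiers}
Let a social ordering on $(0,\infty)^n$ satisfy Pareto, Pigou-Dalton and separability. There is a closed set $\mathcal C$ of thresholds, and an increasing concave function $f_T$ on each tier $T$, such that the following holds for all $x\neq y$, with $S$ the set of concerned individuals.
\begin{enumerate}
\item[(i)] If $\min_{i\in S}y_i<c<\min_{i\in S}x_i$ for some $c\in\mathcal C$, then $x\succ y$.
\item[(ii)] If the lowest concerned income, $\min_{i\in S}(x_i\wedge y_i)$, lies in the tier $T=(a,b)$, then
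\[
\sum_{i\in S}f_T(x_i\wedge b)>\sum_{i\in S}f_T(y_i\wedge b)\quad\Longrightarrow\quad x\succ y.
\]
\end{enumerate}
Two-person comparisons determine $\mathcal C$ uniquely, and each $f_T$ up to a positive affine transformation. Conversely, every closed set $\mathcal C$ and every family of increasing concave functions $f_T$ arise from an ordering that satisfies all four axioms.
\end{prop}

\begin{proof}
See Appendix \ref{app:tiers}.
\end{proof}

The case $\mathcal C=\emptyset$ gives the additive functions and their refinements. The case $\mathcal C=X$ gives leximin, if anonymity holds. Every intermediate case occurs, from a single poverty line to a Cantor set.\footnote{A similar decomposition into intervals, known as an ordinal sum, appears under continuity in the theory of nonstrict means (Fodor and Marichal 1997).}

Rules (i) and (ii) can be silent in only three cases: the sums in (ii) tie, the lowest concerned income is the lower end of a tier, or that income occurs among the concerned in both distributions. For each $S$, these pairs form a Lebesgue null set. Some exception is unavoidable. When $f$ is strictly concave, any separable ordering whatever can break the ties of $\sum_i f(y_i)$ without violating the three axioms.

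We will use the following consequence of (i) and (ii).

\textbf{Absolute priority:} If $z<z'\leq c$ and $c\in\mathcal C$, then raising one individual from $z$ to $z'$ strictly outweighs any losses that leave the losers at or above $c$.

Indeed, if $(z,z')$ contains a threshold, rule (i) applies. Otherwise $(z,z')$ lies in a tier with $b\leq c$. Rule (ii) then applies once $z$ is raised slightly, and Pareto gives the claim.

In applications the ordering is usually given by a numerical index. In that case the exceptions disappear, and both continuity and anonymity of the ordering become conclusions.

\begin{prop}\label{real}
If the ordering represented by a function $W:(0,\infty)^n\to\mathbb R$ satisfies Pareto, Pigou-Dalton and separability, then $W$ is an increasing transformation of $\sum_i f(y_i)$ for some increasing concave $f$.
\end{prop}

\begin{proof}
Suppose $c$ is a threshold. By absolute priority, the nondegenerate intervals
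\[
[W(z,c,c,\dots,c),\,W(z,c+1,c,\dots,c)],\qquad 0<z<c,
\]
are disjoint. This is impossible because there are uncountably many. So there is a single tier, with a function $f$.

Suppose that $f(u)+f(v)=f(u')+f(v')$, but that $(u,v)$ is strictly preferred to $(u',v')$ for some pair of individuals. Let the income of a third individual vary. By (ii), we again obtain uncountably many disjoint nondegenerate intervals. Hence every two-person change that preserves the sum is a matter of indifference.

Finally, two distributions with the same sum are linked by at most $n-1$ such changes: move a gainer and a loser toward their final incomes until one of them arrives, and repeat.
\end{proof}

\section{Protection without additivity}

We can now compute protected income for all separable, inequality-averse evaluators.

\begin{prop}\label{protection}
Under the assumptions of Proposition \ref{tiers}, $Y_k(y)=y$ if $y$ is a threshold. If $y$ lies in the tier $T=(a,b)$, then
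\[
Y_k(y)=\inf\{z\in T\mid f_T(z)+kf_T(b)\geq(k+1)f_T(y)\}\in[a,y).
\]
\end{prop}

\begin{proof}
By Pareto, we may take the beneficiaries' incomes to be above $y$. If $y\in\mathcal C$, absolute priority excludes every $z<y$. If $y\in T$, it excludes every $z<a$. For $a<z<y$, rule (ii) shows that $z$ is attainable when the displayed inequality is strict, and unattainable when it fails. Since $f_T$ is continuous and $f_T(b)>f_T(y)$, the result follows.
\end{proof}

The thresholds are therefore the solutions of $Y_1(y)=y$, and one two-person question, asked at each income, finds them all. An evaluator who accepts some sacrifice at every income is additive up to ties. The characterizations of Fleurbaey and Zambrano (2024) then apply to $f$, although additivity was not assumed. For instance, their Proposition 3 states that an additive function with $Y_1(y)=\lambda y$ and $Y_2(y)=\mu y$, for some $\lambda,\mu\in(0,1)$, is Kolm-Atkinson with inequality aversion above one. Up to ties, the same is true of every ordering satisfying our three axioms.

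Proposition \ref{protection} also settles what can be protected against large numbers. Suppose the evaluator has an ordering for each $n\geq3$, and that these orderings satisfy the three axioms and agree on two-person comparisons. They share the same $\mathcal C$ and $f_T$, so
\[
\lim_{k\to\infty}Y_k(y)=\sup\{c\in\mathcal C\mid c\leq y\},
\]
where the supremum of the empty set is zero. Every closed set $\mathcal C$ can occur. A fraction $\lambda$ of every income is thus protected against any number of beneficiaries if and only if every interval $[\lambda y,y]$ contains a threshold. This does not require leximin, since thresholds at the integer powers of $\lambda$ suffice. It does require absolute priority at each threshold.

The usual invariance conditions rule out such compromises. The next proposition removes continuity from the classical characterizations of the Kolm-Atkinson and Kolm-Pollak classes (see Blackorby and Donaldson 1982). It uses either one of the two invariances that Deschamps and Gevers (1978) impose together.

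\begin{prop}
Let an ordering on $(0,\infty)^n$ satisfy the four axioms. If rankings are unchanged when all incomes are multiplied by a positive constant, the ordering is leximin or refines a Kolm-Atkinson function, $f'(y)=y^{-\eta}$ with $\eta\geq0$. If rankings are unchanged when a positive constant is added to all incomes, the ordering is leximin or refines a Kolm-Pollak function, $f'(y)=e^{-\alpha y}$ with $\alpha\geq0$.
\end{prop}

\begin{proof}
The condition $Y_1(y)=y$ can be tested with arbitrarily small sacrifices, so either invariance carries it from one income to all others. Hence $\mathcal C=X$ or $\mathcal C=\emptyset$. In the first case, sorting both distributions and applying (i) gives leximin.

In the second case, uniqueness makes $f(\kappa y)$, respectively $f(y+\kappa)$, a positive affine transformation of $f(y)$. Let $w$ be the right derivative of $f$. Then $w(\kappa y)/w(y)$, respectively $w(y+\kappa)/w(y)$, does not depend on $y$. Up to an additive constant, $\ln w(e^u)$, respectively $\ln w(u)$, is then a nonincreasing solution of Cauchy's equation, and is therefore linear.
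\end{proof}

\section{Conclusions}

The additive formula owes little to continuity. With indivisible money, the four ethical principles imply it up to a margin that does not grow with the economy. With divisible money, they imply it between thresholds, and the protected-income question locates these thresholds. Apart from ties, an evaluator who accepts the principles has only two things to choose: which incomes are fully protected, and how much inequality aversion to apply between them.

Two questions remain open. The constant $K$ produced by our proof is large, and we have not tried to find the best one. We also do not know whether anonymity, which Proposition \ref{tiers} does not need, can be removed from Proposition \ref{main}.

\section{References}

Adler, M. D. (2012). \emph{Well-Being and Fair Distribution}. Oxford University Press.

Atkinson, A. B. (1970). On the measurement of inequality. \emph{Journal of Economic Theory} 2, 244--263.

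Blackorby, C., \& Donaldson, D. (1982). Ratio-scale and translation-scale full interpersonal comparability without domain restrictions: Admissible social-evaluation functions. \emph{International Economic Review} 23, 249--268.

Bossert, W., Cato, S., \& Kamaga, K. (2023). Thresholds, critical levels, and generalized sufficientarian principles. \emph{Economic Theory} 75, 1099--1139.

Debreu, G. (1960). Topological methods in cardinal utility theory. In \emph{Mathematical Methods in the Social Sciences}, 16--26. Stanford University Press.

Deschamps, R., \& Gevers, L. (1978). Leximin and utilitarian rules: A joint characterization. \emph{Journal of Economic Theory} 17, 143--163.

Fleurbaey, M., \& Tungodden, B. (2010). The tyranny of non-aggregation versus the tyranny of aggregation in social choices: A real dilemma. \emph{Economic Theory} 44, 399--414.

Fleurbaey, M., \& Zambrano, E. (2024). Protected income and inequality aversion. arXiv:2408.04814.

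Fodor, J., \& Marichal, J.-L. (1997). On nonstrict means. \emph{Aequationes Mathematicae} 54, 308--327.

Gorman, W. M. (1968). The structure of utility functions. \emph{Review of Economic Studies} 35, 367--390.

H\"older, O. (1901). Die Axiome der Quantit\"at und die Lehre vom Mass. \emph{Ber.\ Verh.\ S\"achs.\ Ges.\ Wiss.\ Leipzig, Math.-Phys.\ Cl.} 53, 1--64.

Hyers, D. H., \& Ulam, S. M. (1952). Approximately convex functions. \emph{Proceedings of the American Mathematical Society} 3, 821--828.

Kolm, S. C. (1976). Unequal inequalities I. \emph{Journal of Economic Theory} 12, 416--442.

Kraft, C. H., Pratt, J. W., \& Seidenberg, A. (1959). Intuitive probability on finite sets. \emph{Annals of Mathematical Statistics} 30, 408--419.

Krantz, D. H., Luce, R. D., Suppes, P., \& Tversky, A. (1971). \emph{Foundations of Measurement}, vol.\ 1. Academic Press.

Nakada, S., \& Sakamoto, N. (2024). The multi-threshold generalized sufficientarianism and level-oligarchy. RCNE Discussion Paper 13, Hitotsubashi University.

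Scott, D. (1964). Measurement structures and linear inequalities. \emph{Journal of Mathematical Psychology} 1, 233--247.

Scott, D., \& Suppes, P. (1958). Foundational aspects of theories of measurement. \emph{Journal of Symbolic Logic} 23, 113--128.

Wakker, P. (1988). The algebraic versus the topological approach to additive representations. \emph{Journal of Mathematical Psychology} 32, 421--435.

\section{Appendix}

\subsection{Proof of Proposition \ref{main}}\label{app:main}

All constants implied by $O(\cdot)$ are absolute. We describe an individual by the \emph{shortfall} of their income from $M$. A \emph{group} is an unordered list of at most $n$ shortfalls. It stands for the distribution obtained by completing the list with zeros. We write $(x,y)$ for the juxtaposition of two groups and $t^q$ for $q$ copies of $t$.

Write $x\preceq y$, and say that $y$ is weakly \emph{heavier}, if $x$ is socially at least as good as $y$. Raising an entry makes a group strictly heavier. By separability and anonymity, $x\preceq y$ is equivalent to $(x,z)\preceq(y,z)$ whenever both sides have at most $n$ nonzero entries.

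For intervals with integer ends, write $[a,b]\preceq[c,d]$ if $(b,c)\preceq(a,d)$. This means that a group becomes weakly heavier when one entry falls across $[a,b]$ and another rises across $[c,d]$. The relation is complete. It is transitive, because $[a,b]\preceq[c,d]\preceq[p,q]$ gives $(b,c,p)\preceq(a,d,p)\preceq(a,c,q)$. Pigou-Dalton gives $[u,u+1]\preceq[v,v+1]$ for $u\leq v$.

\medskip\noindent\textbf{Step 1: An approximate addition.}
Fix $t$ with $1\leq t\leq M$. Call an interval \emph{small} if it is $\preceq[t-1,t]$, and \emph{large} if it is $\succeq[t-1,t]$. Unit steps inside $[0,t]$ are small, and unit steps beyond $t$ are large.

Starting from $t$ and moving down, cut off shortest large intervals for as long as possible, and attach the remainder to the last one. This yields marks $0=r_0<\dots<r_N=t$. Each \emph{gap} $[r_j,r_{j+1}]$ is large. It is also the union of at most three consecutive small intervals: the last unit step needed to make it large, the part above that step, and possibly the remainder. Three two-person exchanges then give the following rule.
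\begin{quote}
(E) If one individual falls across a gap while others rise, in succession, across three large intervals, the group becomes weakly heavier.
\end{quote}

For $z=qN+j\geq0$ with $0\leq j<N$, let $P(z)=(t^q,r_j)$, with a zero entry omitted. This group has $\lceil z/N\rceil$ nonzero entries, and passing from $P(z)$ to $P(z+1)$ raises one individual across a gap. For a group $x$ in $[0,t]$, let
\[
\pi(x)=\max\{z\leq nN\mid P(z)\preceq x\}.
\]
Then $\pi$ is nondecreasing for $\preceq$, and $\pi(x,t)=\pi(x)+N$. Define an operation on $\mathbb Z$ by
\[
(qN+j)\oplus(q'N+l)=(q+q')N+\pi(r_j,r_l),\qquad 0\leq j,l\leq N.
\]
It is well defined, commutative and nondecreasing. It satisfies $z\oplus0=z$ and $|(z\oplus z')-z-z'|\leq2N$. Also $\pi(P(z),P(z'))=z\oplus z'$ whenever this group has at most $n$ nonzero entries.

We claim that, for all integers $z,u$ and $d\geq0$,
\begin{equation}\label{lip}
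\lfloor d/18\rfloor\leq\big((z+d)\oplus u\big)-(z\oplus u)\leq10d.
\end{equation}
Let $0\leq j,l<N$ and $s=\pi(r_j,r_l)$, so that $s<2N$. The inequality $\pi(r_{j+1},r_l)\leq s+10$ is trivial if $s+10\geq2N$. Otherwise $N>3$, and we use (E) with a third individual:
\[
(r_{j+1},r_l,0)\preceq(r_j,r_l,r_3)\preceq(P(s+1),r_3)\preceq(P(s+10),0).
\]
This proves the upper bound. If $j+9\leq N$, then similarly
\[
(r_{j+9},r_l,0)\succeq(r_j,r_l,r_3)\succeq(P(s),r_3)\succeq(P(s+1),0).
\]
When $N>9$, any eighteen consecutive steps include nine consecutive steps within one interval $[qN,(q+1)N]$, and the lower bound follows. When $N\leq9$, it follows from $(z+N)\oplus u=(z\oplus u)+N$.

If $x$ has $m$ entries, it lies between $P(\pi(x))$ and $P((\pi(x)+1)\wedge mN)$. Both have at most $m$ nonzero entries. Substituting such bounds for $x$ and $y$ and using \eqref{lip}, we obtain
\begin{equation}\label{piadd}
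0\leq\pi(x,y)-\big(\pi(x)\oplus\pi(y)\big)\leq20
\end{equation}
whenever $(x,y)$ is a group. In particular $(j\oplus l)\oplus m$ is within $20$ of the symmetric expression $\pi(r_j,r_l,r_m)$. By periodicity, $\oplus$ is associative up to $O(1)$ on all of $\mathbb Z$.

\medskip\noindent\textbf{Step 2: A measure for groups in $[0,t]$.}
Let $u^{[0]}=0$ and $u^{[k+1]}=u^{[k]}\oplus u$. This sequence is eventually periodic modulo $N$, and its increments depend only on the residue. Hence $\tau(u)=\lim_k u^{[k]}/k$ exists. The function $\tau$ is nondecreasing, with $\tau(0)=0$ and $\tau(u+N)=\tau(u)+N$. By \eqref{lip}, $\lfloor d/18\rfloor\leq\tau(d)\leq10d$ for $d\geq0$.

Put $z_k=u^{[k]}\oplus v^{[k]}$, so that $z_k/k\to\tau(u)+\tau(v)$. Rearranging four terms gives $z_{k+1}=\big(z_k\oplus(u\oplus v)\big)+O(1)$. By \eqref{lip}, there is an absolute integer $d_0$ such that
\[
z_k\oplus\big((u\oplus v)-d_0\big)\leq z_{k+1}\leq z_k\oplus\big((u\oplus v)+d_0\big).
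\]
Induction on $k$ and monotonicity yield
\begin{equation}\label{sandwich}
\tau\big((u\oplus v)-d_0\big)\leq\tau(u)+\tau(v)\leq\tau\big((u\oplus v)+d_0\big).
\end{equation}
Take $v=18(d_0+1)$. Then $(u\oplus v)-d_0\geq u+1$, so $\tau(u+1)-\tau(u)\leq\tau(v)=O(1)$. Therefore \eqref{sandwich} gives $\tau(u\oplus v)=\tau(u)+\tau(v)+O(1)$ for all $u,v$. Since $z+d\geq z\oplus\lfloor d/10\rfloor$, we also get
\begin{equation}\label{taugrow}
\tau(z+d)-\tau(z)\geq d/180-O(1)\qquad(d\geq0).
\end{equation}
Finally, Pareto gives $z\oplus(-1)\leq z-1$, and \eqref{lip} gives $z\oplus(-d)\leq z-\lfloor d/18\rfloor$. Hence $\tau(-d)\leq-d/36$ for $d\geq1$.

Define $G(x)=\tau(\pi(x))\in[0,nN]$ for groups in $[0,t]$. It has five properties.
\begin{enumerate}
\item[(G1)] $x\preceq y$ implies $G(x)\leq G(y)$, and $G(0)=0$.
\item[(G2)] $G(x,y)=G(x)+G(y)+O(1)$, and $G(x,t)=G(x)+N$ exactly.
\item[(G3)] Moving one entry across a small interval changes $G$ by $O(1)$.
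\item[(G4)] $G((t-1)^n)\leq n(N-\gamma)$, where $\gamma=1/216$.
\item[(G5)] If $y$ is in $[0,t]$, $x\preceq y$, and some entry of $x$ is at least $t+d$ with $d\geq0$, then $G(x\wedge t)\leq G(y)-d/540+O(1)$. Here $x\wedge t$ is truncated entry by entry.
\end{enumerate}

Properties (G1) and (G2) follow from \eqref{piadd} and the properties of $\tau$. For (G3), a small interval $[a,b]$ satisfies $(b,t-1)\preceq(a,t)$, while $G(t-1)\geq\tau(N-1)=N-O(1)$. Now apply (G2).

For (G4), start from $(t-1)^n$ and raise one individual to $t$. Then raise the others to $t$ three at a time, each time lowering a previously raised individual across a gap. Do this so that, after $i$ rounds, the raised individuals form $P((3i+1)N-i)$. By (E), each round makes the group weakly heavier. After $j=\lfloor(n-1)/3\rfloor$ rounds, raise those who remain. This shows that $(t-1)^n\preceq P(nN-j)$. Also $(t-1)^n\prec P(nN)$. Thus $\pi((t-1)^n)\leq nN-\max\{1,j\}\leq nN-n/6$, and the bound on $\tau(-d)$ gives (G4).

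For (G5), write $x\wedge t=(t,x')$, and let $z=\pi(x')$ and $i=\lfloor d/3\rfloor$. Then $y\succeq(t+d,P(z))$. By (E), $(t+3j,P(z))\succeq(t,P(z+j))$ whenever $0\leq j\leq i$ and $z+j\leq(n-1)N$. If $z+i>(n-1)N$, this would give $y\succ t^n$, which is impossible. So $\pi(y)\geq N+z+i=\pi(x\wedge t)+i$, and \eqref{taugrow} gives (G5).

\medskip\noindent\textbf{Step 3: Comparing two ranges.}
We now index the preceding objects by their range. Let $1\leq s<t$, let $\theta=G_t(s^n)/(nN_s)$, and let $\Delta=G_t-\theta G_s$ on groups in $[0,s]$. We claim that
\begin{equation}\label{compare}
\Delta(x)=O(1+\theta).
\end{equation}
By (G2), $\Delta$ is additive under juxtaposition up to $O(1+\theta)$. Since $\Delta(s^n)=0$, the number $\mu=\max_q|\Delta(s^q)|$ is attained, up to $O(1+\theta)$, at some $q\leq n/2$. Considering $s^{2q}$ gives $2\mu\leq\mu+O(1+\theta)$, so $\mu=O(1+\theta)$.

An interval that is small for $s$ is small for $t$. Hence, by (G1) and (G3), $\Delta(x)=\Delta(P_s(\pi_s(x)))+O(1)$. It follows that every value $\Delta(x)$ is within $O(1+\theta)$ of $\Delta(r)$ for some mark $r$ of $[0,s]$. Apply this to $x=(r^*,r^*)$, where $r^*$ maximizes $|\Delta(r)|$ over these marks. We get $2|\Delta(r^*)|\leq|\Delta(r^*)|+O(1+\theta)$, which proves \eqref{compare}.

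Next let $\Lambda$ be a positive multiple of $3$, and suppose that
\begin{equation}\label{slow}
s+\Lambda\leq t\qquad\text{and}\qquad G_t(s+\Lambda)-G_t(s)\leq1.
\end{equation}
If $0\leq z\leq z'\leq(n-1)N_s$ and $z'-z\leq\Lambda/3$, rule (E) for the range $[0,s]$ gives $(P_s(z'),s)\preceq(P_s(z),s+\Lambda)$. By (G2), $G_t(P_s(z'))-G_t(P_s(z))\leq C_1$, where $C_1$ is absolute and does not depend on $\Lambda$. Summing, $G_t(s^{n-1})\leq C_1(1+3nN_s/\Lambda)$. Also $G_t(s^n)\leq2G_t(s^{n-1})+O(1)$.

Fix $\Lambda\geq12C_1$ once and for all. Then $\theta\leq1/2+O(1)/(nN_s)$. Put
\[
\theta'=\min\Big\{\frac12,\ \theta+\frac{\gamma}{2nN_s}\Big\}.
\]
We have $|\theta'-\theta|\,nN_s=O(1)$, and $\theta N_s\leq N_t-\gamma$ by (G4). So \eqref{slow} implies
\begin{equation}\label{glue}
0<\theta'\leq\tfrac12,\qquad \theta'N_s\leq N_t-\gamma/2,\qquad G_t(x)=\theta'G_s(x)+O(1)
\end{equation}
for every group $x$ in $[0,s]$.

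\medskip\noindent\textbf{Step 4: Joining the ranges.}
Let $t_0=M$. Given $t_k\geq1$, let $t_{k+1}$ be the largest $s\geq1$ that satisfies \eqref{slow} with $t=t_k$. If there is none, put $t_{k+1}=0$ and stop. Call $(t_{k+1},t_k]$ \emph{layer} $k$, and call the points $t_k$, including $0$, \emph{anchors}. From now on $G_k$ and $N_k$ refer to the range $[0,t_k]$.

Let $c_0=1$ and $c_{k+1}=\theta'c_k$, with $\theta'$ given by \eqref{glue} for $s=t_{k+1}$ and $t=t_k$. Let $V_k=c_kN_k$, with value $0$ at the anchor $0$. Then $c_{k+1}\leq c_k/2$ and $V_k-V_{k+1}\geq\gamma c_k/2$. Define $F$ on $\mathbb Z$ by
\[
F(u)=\begin{cases}
0 & u\leq0,\\
\max\{c_kG_k(u),\,V_{k+1}\} & u\text{ in layer }k,\\
V_0+u-M & u>M.
\end{cases}
\]
Let $c(u)=c_k$ on layer $k$, and $c(u)=1$ for $u>M$. Both $F$ and $c$ are nondecreasing, and $F(t_k)=V_k$. By \eqref{glue}, $V_{k+1}=c_kG_k(t_{k+1})+O(c_k)$, so
\begin{equation}\label{FG}
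F(u)=c_kG_k(u)+O(c_k)\qquad\text{on layer }k.
\end{equation}

We need two estimates. First, there is an absolute $C$ such that, for every group $x$ in $[0,t_k]$,
\begin{equation}\label{sum}
\Big|c_kG_k(x)-\sum_iF(x_i)\Big|\leq Cc_k+C\sum_{x_i\text{ not an anchor}}c(x_i).
\end{equation}
To see this, remove the entries in layer $k$ one at a time. By (G2) and \eqref{FG}, an entry equal to $t_k$ causes no error, and any other causes an error $O(c_k)$. The remaining group lies in $[0,t_{k+1}]$. If $t_{k+1}=0$ we are done. Otherwise replace $c_kG_k$ by $c_{k+1}G_{k+1}$, at a cost $O(c_k)$ by \eqref{glue}, and continue. These replacements cost $O(c_k)$ in total, because $\sum_{j\geq k}c_j\leq2c_k$.

Second, for every $B$ there is an integer $D$, depending only on $B$, such that
\begin{equation}\label{growth}
F(u+D)\geq F(u)+Bc(u)\qquad\text{for all }u\geq1.
\end{equation}
Indeed, $F$ rises by at least $\gamma c_j/2$ from $t_{j+1}$ to $t_j$. It rises by at least $c_j(\ell/\Lambda-O(1))$ along a stretch of length $\ell$ inside layer $j$, by \eqref{FG} and the maximality of $t_{j+1}$. The latter bound also holds beyond $M$. If $D$ is large, $[u,u+D]$ contains either many complete layers or one long stretch, and the corresponding $c_j$ are at least $c(u)$. This proves \eqref{growth}.

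\medskip\noindent\textbf{Step 5: Converting errors into money.}
Fix an absolute $D$ such that \eqref{growth} holds with $B=3C$, and such that (G5) with $d=D$ gives $G(x\wedge t)\leq G(y)-3C$. For every group $x$ in $[0,t_k]$,
\begin{equation}\label{twosided}
\sum_iF(x_i-D)-Cc_k\leq c_kG_k(x)\leq\sum_iF(x_i+D)+Cc_k.
\end{equation}
The upper bound follows from \eqref{sum} and \eqref{growth}. For the lower bound, consider each nonzero entry. If $x_i-D$ is in the same layer as $x_i$, keep it; then $F(x_i)-Cc(x_i)\geq F(x_i-D)$. Otherwise lower $x_i$ to the anchor just below its layer. This anchor is at least $x_i-D$ and carries no error in \eqref{sum}. Now apply (G1) and \eqref{sum} to the modified group.

Let $L=4D$. We claim that, for nonempty groups of possibly different sizes,
\begin{equation}\label{key}
x\preceq y\quad\Longrightarrow\quad\sum_iF(x_i-L)<\sum_iF(y_i+L).
\end{equation}
Let $u=\max_i x_i$, $v=\max_i y_i$ and $m=\max\{v,u-3D\}$. If $v=0$, then $u=0$ by Pareto, and \eqref{key} holds because $F(L)>0$. Otherwise let $k$ be the layer of $m$, and let $\bar x=x\wedge t_k$. Then $y$ lies in $[0,t_k]$, $\bar x_i\geq x_i-3D$ and $\bar x\preceq y$. By \eqref{twosided},
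\begin{align*}
\sum_iF(x_i-L)&\leq\sum_iF(\bar x_i-D)\leq c_kG_k(\bar x)+Cc_k\leq c_kG_k(y)+Cc_k\\
&\leq\sum_iF(y_i+D)+2Cc_k\leq\sum_iF(y_i+L)+2Cc_k.
\end{align*}
It suffices to show that one of these five inequalities has slack $3Cc_k$.
\begin{itemize}
\item If $m=v$, the last one does, by \eqref{growth}.
\item If $m=u-3D$ and $u\geq t_k+D$, the third one does, by (G5).
\item If $m=u-3D$ and $u<t_k+D$, the first one does. The largest entry satisfies $\bar x_i\geq u-D$, so $F(\bar x_i-D)\geq F(m+D)\geq F(u-L)+3Cc_k$.
\end{itemize}
This proves \eqref{key}.

\medskip\noindent\textbf{Step 6: Concavity.}
We replace $F$ by a convex function, in the spirit of Hyers and Ulam (1952). For integers $u,h\geq0$ with $u+h\leq M$,
\begin{equation}\label{mid}
2F(u-L)\leq F(u-h+L)+F(u+h+L).
\end{equation}
If $h\leq u$, this is \eqref{key} applied to $(u,u)\preceq(u-h,u+h)$. If $h>u$, apply \eqref{key} to $(u,u)\preceq(u+h)$, which holds because $(u,u)\preceq(0,2u)$, and use $F\geq0$.

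Let $\hat F$ be the greatest convex function on $[0,M]$ that is at most $F$ at the integers. Extend it by $0$ to the left. Extend it to the right by a line of slope at least $1$, steep enough to preserve convexity. We claim that $F(u)\leq\hat F(u+4L)$ for every integer $u$. This is clear outside $[0,M]$.

Let $a<b$ be consecutive integers of contact between $F$ and $\hat F$ in $[0,M]$. Then $\hat F$ is affine on $[a,b]$, with slope $\sigma\geq0$. Let the integer $p\in[a,b]$ maximize $F-\hat F$, with maximum $\delta$. If $p+2L>b$, then $\delta\leq F(b)-\hat F(p)\leq2L\sigma$. Otherwise apply \eqref{mid} with $u=p+L$ and $h=\min\{p+2L-a,\ b-p-2L\}$. The points $p+2L\pm h$ lie in $[a,b]$, and one of them is an endpoint. Hence
\[
2\hat F(p)+2\delta\leq2\hat F(p)+4L\sigma+\delta.
\]
In both cases $\delta\leq4L\sigma$, and the claim follows from the convexity of $\hat F$.

By \eqref{key}, $x\preceq y$ now implies $\sum_i\hat F(x_i-L)<\sum_i\hat F(y_i+5L)$. These are finitely many strict inequalities. They survive the addition of a small increasing linear term, so we may take $\hat F$ to be increasing.

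Return to incomes, and put $f(z)=-\hat F(M-z-L)$ and $K=6L$. Then $f$ is increasing and concave. If the income distributions $x$ and $y$ coincide outside $S$ and $y\succsim x$, we have shown that $\sum_{i\in S}f(y_i)>\sum_{i\in S}f(x_i-K)$. By completeness, this is the contrapositive of the proposition. \qed

\subsection{Proof of Proposition \ref{tiers}}\label{app:tiers}

Here $A,B,E$ denote nondegenerate compact intervals of incomes, and $|A|$ is the length of $A$. For $i\neq j$, write $A_i\succsim B_j$ if raising $i$ across $A$ while lowering $j$ across $B$ is a weak social improvement. Write $A_i\succ B_j$ if it is a strict one. Exactly one of $A_i\succ B_j$ and $B_j\succsim A_i$ holds. We use three facts.
\begin{enumerate}
\item[(F1)] For distinct $i,j,k$, $A_i\succsim B_j$ and $B_j\succsim E_k$ imply $A_i\succsim E_k$. To see this, perform the two changes in succession.
\item[(F2)] If $|A|=|B|$ and $\max A\leq\min B$, then $A_i\succsim B_j$. This is Pigou-Dalton.
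\item[(F3)] If $A$ and $B$ are cut into equally many pieces, and $A'_i\succsim B'_j$ for all pieces $A'$ and $B'$, then $A_i\succsim B_j$. To see this, move across the pieces one pair at a time.
\end{enumerate}
The strict versions of (F1) and (F3) also hold.

\medskip\noindent\textbf{Step 1: Exchange rates.}
For $s,t>0$, let $\rho(s,t)$ be the largest $r\in[0,\infty]$ such that
\[
A_i\succ B_j\quad\text{whenever } i\neq j,\ \max A<s,\ \min B>t\text{ and }|B|<r|A|.
\]
The function $\rho$ is nonincreasing in $s$ and nondecreasing in $t$. Since the intervals are compact,
\begin{equation}\label{usc}
\rho(s,t)=\inf_{\varepsilon>0}\rho(s-\varepsilon,t+\varepsilon).
\end{equation}
For $r,r'\in(0,\infty)$, we prove four properties.
\begin{enumerate}
\item[(a)] Either $\rho(s,t)\geq r$ or $\rho(t,s)\geq1/r$. In particular $\rho(s,s)\geq1$.
\item[(b)] If $t<t'$, $\rho(s,t)\geq r$ and $\rho(t',u)\geq r'$, then $\rho(s,u)\geq rr'$.
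\item[(c)] If $t<s$, then $\rho(s,t)\leq1$.
\item[(d)] If $\rho(s,t)$ and $\rho(t,u)$ are finite, then $\rho(s,u)\leq\rho(s,t)\rho(t,u)$.
\end{enumerate}

For (a), completeness implies that $[s,s+h]_1\succsim[t,t+rh]_2$ for arbitrarily small $h$, or that the reverse relation holds for arbitrarily small $h$. We show that the first case gives $\rho(s,t)\geq r$. The second gives $\rho(t,s)\geq1/r$ in the same way.

By (F1) and (F2), such a relation survives two kinds of substitution. The gainer may be replaced by a third individual, with an interval of the same length lying to the left of the old one. The loser may be replaced by a third individual, with an interval of the same length lying to the right. Since $n\geq3$, a fixed finite sequence of substitutions, including both kinds, leads from the pair $(1,2)$ to any given pair $(i,j)$.

Now let $\max A<s$, $\min B>t$ and $|B|<r|A|$. For small $h$ there is room for these substitutions. So $A'_i\succsim B'_j$ for every $A'\subset A$ of length $h$ and every $B'\subset[\min B,\infty)$ of length $rh$. Let $m=\lfloor|A|/h\rfloor$, so that $mrh>|B|$ when $h$ is small. Apply (F3) to $m$ consecutive pieces of $A$ and to $[\min B,\min B+mrh]$. Pareto then gives $A_i\succ B_j$.

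For (b), let $\max A<s$, $\min E>u$ and $|E|<rr'|A|$. Choose $\beta$ with $|E|/r'<\beta<r|A|$. Cut $A$ and $E$ into $m$ equal pieces, with $m$ so large that $(t,t')$ contains an interval $B$ of length $\beta/m$. Given $i\neq k$, take a third individual $j$. All pieces satisfy $A'_i\succ B_j\succ E'_k$, so $A_i\succ E_k$ by (F1) and (F3).

For (c), take $A\subset(t,s)$. If $\rho(s,t)>1$, then $A_1\succ A_2$ and $A_2\succ A_1$, which is impossible.

For (d), let $r>\rho(s,t)$ and $r'>\rho(t,u)$. By \eqref{usc} and (a), for small $\varepsilon$ we have $\rho(u+\varepsilon,t-\varepsilon)\geq1/r'$ and $\rho(t+\varepsilon,s-\varepsilon)\geq1/r$. By (b), $\rho(u+\varepsilon,s-\varepsilon)\geq1/(rr')$. If $\rho(s,u)>rr'$, a second use of (b) gives $\rho(s,s-\varepsilon)>1$, contradicting (c).

\medskip\noindent\textbf{Step 2: Thresholds and utilities.}
Let $\mathcal C=\{c\mid\rho(c,c)=\infty\}$. If $c\notin\mathcal C$, then \eqref{usc} and monotonicity show that $\rho$ is finite near $(c,c)$. So $\mathcal C$ is closed. By (d) and compactness, $\rho$ is finite on $T\times T$ for each tier $T=(a,b)$.

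Fix $p\in T$, and put
\[
w(s)=\rho(s,p),\qquad f_T(y)=\int_p^y w(s)\,ds.
\]
The function $w$ is nonincreasing. It is positive because $1\leq\rho(p,p)\leq\rho(p,s)\rho(s,p)$. Thus $f_T$ is increasing and concave. By (d),
\begin{equation}\label{rate}
\rho(s,t)\geq w(s)/w(t)\qquad\text{for }s,t\in T.
\end{equation}
Moreover $\rho(s,t)=\infty$ whenever $s\leq c\leq t$ for some $c\in\mathcal C$.

\medskip\noindent\textbf{Step 3: The two rules.}
Consider the passage from $y$ to $x$. If nobody loses, Pareto applies. Under the hypothesis of (i), some gainer crosses an interval strictly below $c$, and every loser remains strictly above $c$. Cut this interval into as many pieces as there are losers. Each piece strictly outweighs one loser's whole loss, so $x\succ y$.

Under the hypothesis of (ii), all gains and losses are intervals in $(a,\infty)$. The total integral of $w$ over the parts of the gains that lie in $T$ exceeds the corresponding total for the losses. If $b$ is finite, discard the parts of the gains above $b-\varepsilon$, as Pareto allows, and set $w=\eta>0$ on $[b,\infty)$. For small $\varepsilon$ and $\eta$, the integral of $w$ over the remaining gains still exceeds its integral over the entire losses. Inequality \eqref{rate} now holds for all $s\in T$ and $t>a$.

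Cut the gains and losses into pieces shorter than $\delta$. Give each gain piece $A$ the constant density $w(\max A+\delta)$, and each loss piece $B$ the constant density $w(\min B-\delta)$. As $\delta\to0$, the total masses converge to the two integrals, because $w$ is locally bounded and has at most countably many discontinuities. So for small $\delta$, the mass of the gains is $\kappa>1$ times that of the losses.

List the gain pieces individual by individual in ascending order, and the loss pieces individual by individual in descending order. Subdivide them further so that the two lists match term by term, each gain having $\kappa$ times the mass of its matched loss. By \eqref{rate} and the definition of $\rho$, each matched pair is a strict improvement. Carrying them out in order proves that $x\succ y$.

\medskip\noindent\textbf{Step 4: Uniqueness.}
In any system satisfying (i) and (ii), absolute priority holds at each threshold. By (ii), it fails for two individuals at every point of a tier. So $\mathcal C$ is unique.

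Suppose $f$ and $g$ both satisfy (ii) on $T$. Then $f(u)+f(v)$ and $g(u)+g(v)$ never rank two pairs in strictly opposite ways. Being continuous and increasing, they represent the same ordering of $T^2$. Hence $g\circ f^{-1}$ preserves midpoints, and it is affine.

\medskip\noindent\textbf{Step 5: Existence.}
Given $\mathcal C$ and the functions $f_T$, call the tiers and the singletons $\{c\}$, $c\in\mathcal C$, \emph{blocks}. They partition $X$ and are ordered from left to right. Let $\phi_{\{c\}}(u)$ be $1$ if $u>c$ and $0$ otherwise. For $T=(a,b)$, let $\phi_T(u)$ be $f_T(u\wedge b)$ if $u>a$ and $0$ otherwise. The \emph{score} of $x$ at a block $Q$ is $\sum_i\phi_Q(x_i)$. Rank $x$ and $y$ by the lowest block at which their scores differ, and declare them indifferent if all scores agree.

We check that this lowest block exists. Suppose the scores differ at a block $Q$ that contains none of the $2n$ incomes. Then $x$ and $y$ have different numbers of incomes above $Q$. Let $v$ be the highest income below $Q$. Let $c=v$ if $v\in\mathcal C$, and otherwise let $c$ be the upper end of the tier of $v$. The scores also differ at $\{c\}$, which is not above $Q$. So only finitely many blocks need to be examined: those containing an income, and the upper ends of such tiers.

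This lexicographic rule is an ordering, and it is anonymous and separable. For any $x\neq y$, the scores agree at all blocks below the block of the lowest concerned income. Inspecting that block gives Pareto, (i) and (ii).

Finally, consider a Pigou-Dalton transfer that raises $u$ to $u+h$ and lowers $v+h$ to $v\geq u+h$. If $u\in\mathcal C$, the score at $\{u\}$ rises. If $u\in T=(a,b)$, the score at $T$ does not fall, because $\phi_T$ is concave on $(a,\infty)$. It stays constant only if $\phi_T$ is affine on $[u,v+h]$. This forces $v+h\leq b$, and then no other score changes. \qed

\end{document}
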